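\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Local smoothing with a moving nucleus]{Local smoothing estimates for the massless Dirac-Coulomb equation with an arbitrarily moving nucleus}
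\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the local smoothing estimates of Cacciafesta and S\'er\'e from a nucleus at rest to a nucleus moving along any Lipschitz, uniformly timelike trajectory. We obtain the full range of exponents, in all dimensions $n\ge2$ and for all subcritical charges, with constants independent of the trajectory. We also prove the endpoint estimate of Morrey--Campanato type. The fractional powers of the Hamiltonian are taken on light cones. With powers of the instantaneous Dirac-Coulomb operator, the estimate is shown to fail for every nonconstant smooth periodic motion.
\end{abstract}
\maketitle

\section{Introduction and generalities}

A massless Dirac particle in the field of a point charge with trajectory $q:\R\to\R^n$, $n\geq2$, is described by
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu=\D u-\nu W(t,x)u,\qquad u:\R_t\times\R^n_x\to\mathbb C^N,\\
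u(0,x)=f(x).
\end{cases}
\end{equation}
Here $\D=-i\al\cdot\nabla$, where $\al=(\alpha_1,\dots,\alpha_n)$ are Hermitian matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}$. The matrix $W$ is the Li\'enard--Wiechert potential, defined through the retarded time $\theta=\theta(t,x)$ by
\begin{equation}\label{LW}
W=\frac{1-\al\cdot\dot q(\theta)}{|x-q(\theta)|-\dot q(\theta)\cdot(x-q(\theta))},\qquad t-\theta=|x-q(\theta)|.
\end{equation}
Our only assumption on the trajectory is
\begin{equation}\label{speed}
|q(t)-q(t')|\le v_*|t-t'|\quad\text{for some }v_*<1 .
\end{equation}

For $q\equiv0$ the Hamiltonian is the Dirac-Coulomb operator $\D_\nu=\D-\nu/|x|$. Adapting the method of \cite{BPST}, Cacciafesta and S\'er\'e \cite{CS} proved for $n=2,3$ and $|\nu|<\frac{n-1}2$ that
\begin{equation}\label{static}
\big\||x|^{-\alpha}|\D_\nu|^{1/2-\alpha}e^{-it\D_\nu}P_{\ge k}f\big\|_{L^2_tL^2_x}\le C\|f\|_{L^2},\qquad \tfrac12<\alpha<\sqrt{k^2-\nu^2}+\tfrac12,
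\end{equation}
where $P_{\geq k}$ projects on the partial waves whose index has modulus at least $k$. The static flow has been studied in depth since then. Uniform bounds for the generalized eigenfunctions led to Strichartz estimates with angular averaging \cite{CSZ,Dan} and to a substitute for the endpoint $\alpha=1/2$ \cite[Theorem 3]{Dan}. The angular loss in dimension $3$ was removed in \cite{CDXZ}, and the massive equation is considered in \cite{CDS}. These works rest on separation of variables and conservation of energy. Virial identities give local smoothing for nonradial static potentials, under smallness and decay conditions that exclude the Coulomb one \cite{CFP}.

For moving nuclei, Kato and Yajima \cite{KY} constructed the propagator with Li\'enard--Wiechert potentials of sufficiently smooth trajectories. Cacciafesta, de Suzzoni and Noja \cite{CSN} did so for instantaneous Coulomb potentials, with $|\nu|<\sqrt3/2$, small velocity and integrable acceleration. Global estimates for moving short range potentials are known for other equations, see \cite{BS,Chen,CJ}. We know of no global smoothing estimate for an accelerated Coulomb singularity. Energy and angular momentum are then not conserved, and the potential is large and scaling critical. The charge also radiates, so that $\nabla W$ decays only like $|x|^{-1}$ even for smooth periodic $q$.

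We show that local smoothing nevertheless holds for every trajectory satisfying \eqref{speed}. The idea is to view \eqref{eq} as an evolution of data on the future light cones with vertex on the trajectory. On each cone, $W$ agrees with the potential of the tangent uniformly moving charge. The acceleration enters only through Lorentz transformations of the cone, and these commute with its dilations. A multiplier built from these dilations therefore does not see the acceleration at all.

The coordinates we use are those of Newman and Unti \cite{NU}. Bounded functions of the dilation generator have been used as monotone quantities for Schr\"odinger equations, for instance in \cite{Sof}, and space-time dilations are exploited for the static Dirac-Coulomb equation in \cite{BBG}. The endpoint norm comes from \cite{AH,PV}.

\medskip\noindent\textbf{Notations.}
We set $k_0=\frac{n-1}2$, $d=|x-q(t)|$ and $\OO=\{d>0\}\subset\R^{1+n}$. We also put
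\begin{gather*}
y=x-q(\theta),\qquad \rho=|y|,\qquad v=\dot q(\theta),\qquad\lambda=(1-|v|^2)^{-1/2},\\
r=\lambda(\rho-v\cdot y),\qquad S=\big(\lambda(1+\al\cdot v)\big)^{1/2}.
\end{gather*}
Thus $r$ is the distance from the charge, and $S^{-1}u$ is the spinor $u$, both seen in the rest frame of the charge at the retarded time. We have $W=r^{-1}S^{-2}$. The ratios of $r,\rho,d$ and the matrices $S^{\pm1}$ are bounded in terms of $v_*$.

A \emph{solution} of \eqref{eq} is a function $u\in C(\R;L^2)$ with $u(0)=f$ which satisfies the equation in the sense of distributions in $\OO$, and such that for every bounded interval $I$
\begin{equation}\label{bc}
\int_I\int_{d<R}|u|^2\,dx\,dt=O(R)\qquad(R\to0).
\end{equation}
This is a boundary condition at the nucleus, see Remark \ref{rkstatic}.

In what follows $P_{\ge k}$ refers to the angular momentum in the retarded rest frame. The operator $\mathcal E^{-\sigma}$ is the power $(i\D_\nu)^{-\sigma}$ in that frame, acting on each light cone separately. Explicit formulas are given in Definition \ref{defE}.

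\begin{theorem}\label{main}
Let $n\ge2$ and $|\nu|<k_0$, and let $q$ satisfy \eqref{speed}. For every $f\in L^2$, problem \eqref{eq} has a unique solution $u$. The maps $f\mapsto u(t)$ are unitary, and the following estimates hold.

\emph{(i)} If $k\in k_0+\mathbb N_0$ and $\frac12<\alpha<\sqrt{k^2-\nu^2}+\frac12$, then
\begin{equation}\label{smooth}
\big\|r^{-\alpha}S^{-1}\mathcal E^{1/2-\alpha}P_{\ge k}u\big\|_{L^2_tL^2_x}\le C(n,\nu,\alpha,k)\|f\|_{L^2}.
\end{equation}
The constant depends neither on $q$ nor on $v_*$.

\emph{(ii)} At the endpoint $\alpha=\frac12$,
\begin{equation}\label{end}
\sup_{R>0}\frac1R\int_\R\int_{|x-q(t)|<R}|u|^2\,dx\,dt\le C(n,\nu,v_*)\|f\|_{L^2}^2 .
\end{equation}
\end{theorem}

One might prefer to take the fractional power at fixed time $t$. That version of the estimate is false.

\begin{theorem}\label{counter}
Let $0<|\nu|<k_0$ and $\alpha>\frac12$. Let $q$ be smooth, periodic and nonconstant, and satisfy \eqref{speed}. Let $H_t$ be either $\D-\nu/|x-q(t)|$ or $\D$. Then the estimate $\|d^{-\alpha}|H_t|^{1/2-\alpha}u\|_{L^2_tL^2_x}\le C\|f\|_{L^2}$ fails for solutions of \eqref{eq}, even in its weak form
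\begin{equation}\label{weak}
\Big|\iint G\cdot\bar u\,dx\,dt\Big|\le C\|f\|_{L^2}\big\|d^{\alpha}|H_t|^{\alpha-1/2}G\big\|_{L^2_tL^2_x},\qquad G\in C_c^\infty(\OO).
\end{equation}
\end{theorem}

\begin{remark}\label{rkstatic}
For $q\equiv0$ our solutions form a unitary group $e^{-it\D_\nu}$. When $n=2,3$ its generator is the distinguished self-adjoint extension used in \cite{CS}. Indeed, the domain of that extension lies in $H^{1/2}\subset L^2(|x|^{-1}dx)$ \cite{Nen,Mul}, so data in the domain give solutions satisfying \eqref{bc}. For $n\ge4$ we take the generator as the definition of $\D_\nu$. By Proposition \ref{ident}, estimate \eqref{smooth} with $q\equiv0$ is exactly \eqref{static}. Hence Theorem \ref{main} contains the main theorem of \cite{CS}.
\end{remark}

\begin{remark}
The range of $\alpha$ is optimal. Finite speed of propagation gives $\int d^{-1}|u(t)|^2dx\ge c_f(1+|t|)^{-1}$ with $c_f>0$ whenever $f\ne0$. So $d^{-1/2}u\notin L^2_tL^2_x$, whatever the trajectory. For $\alpha\ge\sqrt{k^2-\nu^2}+\frac12$, formula \eqref{repr} shows that the left side of \eqref{static} diverges at the origin for spectrally localized data of index $k$.
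\end{remark}

\begin{remark}
We do not treat the critical charge $|\nu|=k_0$. There the range in (i) is empty for $k=k_0$, and we do not know whether (ii) survives for a moving nucleus. The proof uses the exact form \eqref{LW} of the potential, and does not apply to positive mass or to several nuclei.
\end{remark}

Section \ref{setup} rewrites the equation on light cones and defines $\mathcal E^{-\sigma}$. Sections \ref{proof} and \ref{proof2} contain the proofs of the two theorems. The facts we need about special functions are listed in the appendix.

\section{The setup}\label{setup}

We write the equation as $\LL_\nu u=0$, where
\[
\LL_\nu=\partial_t+\al\cdot\nabla-i\nu W.
\]
The scalar product and norm of $L^2=L^2(\R^{1+n})$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. Our test functions form the space $\CC$ of Lipschitz functions with compact support in $\OO$. Implicit constants may depend on $n,\nu,v_*$ and on fixed exponents.

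\subsection{Retarded coordinates and partial waves}
Let $\tau$ be the proper time of the charge at the instant $\theta$, so that $d\theta/d\tau=\lambda$. By \eqref{speed}, the map $(\tau,y)\mapsto(t,x)=(\theta+\rho,q(\theta)+y)$ is bi-Lipschitz from $\R^{1+n}$ onto itself. We denote by $\partial_\tau$ the derivative at fixed $y$, and set $\hat y=y/\rho$.

Let $\Lambda$ be the Lorentz boost of velocity $v$. Write $(\rho,y)=r\Lambda(1,\omega)$ with $\omega\in\mathbb S^{n-1}$ and $r=e^s$. Since the measure $dy/\rho$ is Lorentz invariant,
\begin{equation}\label{meas}
\rho=\lambda r(1+v\cdot\omega),\qquad \frac{dy}\rho=r^{n-1}ds\,d\omega,\qquad dt\,dx=r\,d\tau\frac{dy}{\rho}=r^n\,d\tau\,ds\,d\omega.
\end{equation}
With $\alpha_0=1$, the covariance of the Dirac matrices reads $S\alpha_jS=\sum_{l=0}^n\Lambda_{jl}\alpha_l$. In particular
\begin{equation}\label{cov}
S(\rho-\al\cdot y)S=2r\Pi_-,\qquad\text{where }\ \Pi_\pm=\tfrac12(1\pm\al\cdot\omega).
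\end{equation}

Let $\K=k_0-\sum_{j<l}\alpha_j\alpha_l(x_j\partial_l-x_l\partial_j)$ be the spin-orbit operator. In polar coordinates $x=r\omega$,
\begin{equation}\label{polar}
\al\cdot\nabla=(\al\cdot\omega)\big(\partial_r+(k_0-\K)/r\big).
\end{equation}
It is classical that $\K$ is self-adjoint on $L^2(\mathbb S^{n-1};\mathbb C^N)$, that $\K\Pi_\pm=\Pi_\mp\K$, and that $|\K|$ has spectrum $k_0+\mathbb N_0$; see \cite[Section 4.6]{Tha} and \cite{DSS}. We put $P_{\ge k}=1_{[k,\infty)}(|\K|)$.

The \emph{profile} of $u$ is the function $\psi=Ju=r^{k_0}S^{-1}u$ of $(\tau,s,\omega)$, and $\psi_\pm=\Pi_\pm\psi$. The profile of $\varphi$ is always called $\phi$. If an operator $M$ acts on profiles, we write $Mu$ for $J^{-1}MJu$. For source terms we use $J'F=r^{k_0+1}SF$. Then $\langle F,u\rangle=(J'F,Ju)$, where $(\cdot,\cdot)$ is the scalar product of
\[
\HH=L^2(d\tau\,ds\,d\omega).
\]

\begin{proposition}\label{form}
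For $u\in\CC$ we have $J'\LL_\nu u=\VV\psi+\ell_\nu\psi$, where
\[
\VV\psi=2r\Pi_-J(\partial_\tau u),\qquad \ell_\nu=(\al\cdot\omega)(\partial_s-\K)-i\nu .
\]
The operator $\ell_\nu$ is skew-symmetric in $\HH$, and for $\varphi\in L^2$
\begin{equation}\label{V}
(\VV\psi,\phi)=\iint(1-\al\cdot\hat y)\partial_\tau u\cdot\bar\varphi\,dy\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau$ outside a null set, and let $u'(t',x')=S^{-1}u\big((\theta,q(\theta))+\Lambda(t',x')\big)$ and $U(x')=u'(|x'|,x')$. At the point $(t',x')=r(1,\omega)$, covariance and the chain rule give
\[
S\LL_0u=(\partial_{t'}+\al\cdot\nabla')u'=(1-\al\cdot\omega)\partial_{t'}u'+\al\cdot\nabla U,\qquad \partial_{t'}u'=S^{-1}\partial_\tau u.
\]
Now use \eqref{polar} and $SWS=1/r$. Formula \eqref{V} follows from \eqref{meas} and \eqref{cov}.
\end{proof}

The trajectory appears neither in $\ell_\nu$ nor on the right of \eqref{V}. The whole proof rests on this fact. We record some consequences.

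\emph{The constraint.} Let $\LL_\nu u=0$ in $\OO$. Test this equation against $\chi(\tau)(1+\al\cdot\hat y)\varphi(y)$. The profile $\phi$ of such a function has $\phi_-=0$ and $\VV\phi=0$. As $\chi$ and $\varphi$ are arbitrary,
\begin{equation}\label{constraint}
(\partial_s-i\nu)\psi_+=\K\psi_-\qquad\text{for a.e. }\tau .
\end{equation}
If moreover $\psi_-=0$, then $(\psi,\VV\phi)=0$ for all test functions. Hence $\ell_\nu\psi=0$, so $\K\psi_+=0$ and $u=0$.

\emph{Conservation of charge.} For $u\in\CC$ and any real, bounded, Lipschitz $\chi$,
\begin{equation}\label{charge}
\langle(\LL_0\chi)u,u\rangle=-2\re\langle\LL_\nu u,\chi u\rangle,\qquad \LL_0\chi:=\partial_t\chi+\al\cdot\nabla\chi.
\end{equation}
Proposition \ref{form}, the Leibniz rule and $\rho=t-\theta$ give
\begin{equation}\label{tau}
J'\big((\LL_0\tau)u\big)=2e^s\psi_-,\qquad \LL_0\rho=1-\lambda\LL_0\tau,\qquad (\LL_0\rho)u\cdot\bar u\ge|u|^2-C|\Pi_-u|^2 .
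\end{equation}
The charge crossing the cone $\tau=\mathrm{const}$ is $Q(\tau)=\iint 2e^s|\psi_-|^2ds\,d\omega$.

\subsection{The integral transform}
Let $A_j=\{2^j\le d<2^{j+1}\}$, $j\in\mathbb Z$, and
\[
\|u\|_X=\sup_j2^{-j/2}\|u\|_{L^2(A_j)},\qquad \|F\|_Y=\sum_j2^{j/2}\|F\|_{L^2(A_j)} .
\]
Then $X=Y^*$, and $\|u\|_X^2$ is comparable to the left side of \eqref{end}. Let $X_0$ be the closed subspace of $X$ on which $2^{-j/2}\|u\|_{L^2(A_j)}\to0$ as $j\to-\infty$. For $\eps\in\R\setminus\{0\}$ we equip $X\cap L^2$ and $Y+L^2$ with the norms
\[
\|u\|_{X_\eps}=\|u\|_X+|\eps|^{1/2}\|u\|_2,\qquad \|F\|_{Y_\eps}=\inf_{F=F_1+F_2}\big(\|F_1\|_Y+|\eps|^{-1/2}\|F_2\|_2\big).
\]
Our constants never depend on $\eps$. In terms of profiles,
\[
\|u\|_2\approx\|e^{s/2}\psi\|_\HH,\qquad \|u\|_X\approx\sup_j\|1_{[j,j+1]}(s)\psi\|_\HH .
\]
In particular, functions with profile in $\HH$ belong to $X_0$.

We use the Mellin transform along the generators of the cones, $\hat\psi(z)=\int e^{-zs}\psi\,ds$. We identify a function $m(z)$ with the operator $m(\partial_s)$. Let $\MM$ be the algebra generated by the bounded operators on $L^2(\mathbb S^{n-1};\mathbb C^N)$ and the bounded holomorphic functions on the strip $|\re z|<3/4$. It is stable under taking adjoints in $\HH$.

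\begin{lemma}\label{mult}
Every element of $\MM$ is bounded on $\HH$, $L^2$, $X$ and $X_0$. If $m(z)\in\MM$ is scalar and $u,\varphi\in\CC$, then
\begin{equation}\label{ibp}
(m\psi,\VV\phi)=-(e^sme^{-s}\VV\psi,\phi).
\end{equation}
If in addition $m$ is real on the line $\re z=-\frac12$, then $\re(\VV\psi,m\psi)=0$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $M\in\MM$ is bounded on $e^{as}\HH$ for $|a|\le\frac12$. Hence $1_{[j,j+1]}M1_{[l,l+1]}$ has norm $O(e^{-|j-l|/2})$ on $\HH$, which gives the first claim.

Next, $J^{-1}mJ=m(y\cdot\nabla_y+k_0)$ is a bounded operator on $L^2(dy)$. It does not depend on $\tau$ and it commutes with $\al\cdot\hat y$. It is self-adjoint if $m$ is real on $\re z=-\frac12$. Both identities follow by integrating by parts in $\tau$ in \eqref{V}.
\end{proof}

\begin{definition}\label{defE}
Let $\gamma=(\K^2-\nu^2)^{1/2}$ and $0<\sigma<\sqrt{k^2-\nu^2}$. On the range of $P_{\ge k}$ set
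\[
\Phi(z)=\frac{\Gamma(z+1-i\nu)\Gamma(\gamma-z)}{\Gamma(\gamma+1+z)},\qquad \mu_\sigma(z)=2^\sigma\frac{\Phi(z+\sigma)}{\Phi(z)}.
\]
We define $\mathcal E^{-\sigma}P_{\ge k}u$ as the function with profile
\begin{equation}\label{E}
r^\sigma\Big(1+\frac{\K}{z+\sigma-i\nu}\Big)\mu_\sigma(z)P_{\ge k}\psi_-,
\end{equation}
where the multipliers are taken on the line $z=i\xi$, $\xi\in\R$.
\end{definition}

By \eqref{stirling}, $|\mu_\sigma(i\xi)|\le C\langle\xi\rangle^{\sigma}(\gamma+|\xi|)^{-2\sigma}\le C\langle\xi\rangle^{-\sigma}$. Introduce the operators
\[
Z_\nu^\delta=(z+2)^{-\delta}\Big(\frac{z-i\nu}{z+2}\Pi_++\Pi_-\Big)\in\MM\quad(0\le\delta\le1),\qquad Z_\nu=Z_\nu^{1/2}.
\]
Whenever \eqref{constraint} holds, we obtain
\begin{equation}\label{EZ}
\big\|r^{-\sigma-1/2}S^{-1}\mathcal E^{-\sigma}P_{\ge k}u\big\|_2\le C(n,\nu,\sigma,k)\|Z_\nu^{\delta}\psi\|_\HH,\qquad\delta=\min(\sigma,1).
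\end{equation}

The next proposition justifies the definition. Its proof uses Theorem \ref{main}(ii) and \eqref{Qbound}, which are proved independently of it.

\begin{proposition}\label{ident}
Let $q\equiv0$ and $u=e^{-it\D_\nu}f$. Suppose that $|\K|f=k'f$ with $k'\geq k$, and that $f$ has compact spectral support in $\R\setminus\{0\}$. Then $\mathcal E^{-\sigma}P_{\ge k}u=(i\D_\nu)^{-\sigma}u$.
\end{proposition}

Such data span a dense subspace of the range of $P_{\ge k}$, because \eqref{end} excludes eigenvalues. Moreover $(i\D_\nu)^{-\sigma}$ and $|\D_\nu|^{-\sigma}$ differ by a unitary function of $\D_\nu$, which can be absorbed in $f$. So \eqref{smooth} and \eqref{static} are equivalent when $q\equiv0$.

\begin{proof}
Here $\gamma=\sqrt{k'^2-\nu^2}$. Since $u\in X$, we can write $\psi=\int e^{-iE\tau}\tilde\psi(E)\,dE$, with $E$ in a compact subset of $\R\setminus\{0\}$. The equation becomes
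\begin{equation}\label{ode}
(\partial_s-i\nu)\tilde\psi_+=\K\tilde\psi_-,\qquad \K\tilde\psi_+=(\partial_s+i\nu+2iEr)\tilde\psi_- .
\end{equation}
Thus $(\partial_s^2-\gamma^2)\tilde\psi_-=-(\partial_s-i\nu)(2iEr\tilde\psi_-)$. Comparing power series, one solution is $w(2iEr)$, with $w$ as in \eqref{w}. Solutions not proportional to it grow like $r^{-\gamma}$ at $0$, and are excluded for a.e. $E$ by $u\in X$ and Fatou's lemma. Therefore
\begin{equation}\label{repr}
\psi_-=\int e^{-iE\tau}w(2iEr)\,c(E,\omega)\,dE,\qquad c\in L^2 .
\end{equation}
The profile $\psi^\sigma$ of $(i\D_\nu)^{-\sigma}u$ is obtained by multiplying $c$ by $(iE)^{-\sigma}$. By \eqref{mellin},
\[
\widehat{\psi^\sigma_-}(z+\sigma)=\mu_\sigma(z)\widehat{\psi_-}(z),\qquad 0<\re z<\gamma-\sigma .
\]
For a.e. $\tau$ both functions are $O(r^\gamma)$ at $0$ and lie in $L^2(e^sds\,d\omega)$. So the identity extends to $\re z=0$, which gives the $\Pi_-$ component of \eqref{E}. By \eqref{ode}, the function $r^{-\sigma}\psi_+^\sigma$ is bounded as $r\to0$ and is mapped to $\K r^{-\sigma}\psi_-^\sigma$ by $\partial_s+\sigma-i\nu$. This gives the $\Pi_+$ component.
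\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The strategy}
A multiplier in $\MM$ controls $\|Z^\delta_\nu\psi\|_\HH$ for every $\delta>0$. By \eqref{EZ} this will give (i). To reach the endpoint, we conjugate $\LL_\nu$ to $\LL_0$ by a derivative of imaginary order along the generators of the cones. The error is controlled by the first estimate. This step plays the role of the logarithmic gauges in \cite{CDXZ}. Finally we show that the nucleus can neither absorb nor emit charge, which allows us to pass from test functions to solutions.

\subsection{The main multiplier}
Let $0<\delta\le1$ and $\zeta=z-i\nu$. Define
\[
h_\pm=(1\pm\zeta)^{-\delta}(2\mp\zeta)^{-\delta},\qquad g=\frac{h_--h_+}{2\zeta},
\]
\begin{equation}\label{M}
M=2^{-\delta}-h_+\Pi_+-h_-\Pi_--2k_0^2\,g\,\K^{-1}\Pi_-\in\MM .
\end{equation}

\begin{proposition}\label{positive}
There is $c=c(n,\nu,\delta)>0$ such that, for every trajectory and every $u\in\CC$,
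\begin{equation}\label{pos}
c\|Z_\nu^\delta\psi\|_\HH^2\le\re\langle\LL_\nu u,Mu\rangle .
\end{equation}
\end{proposition}

\begin{proof}
We have $\Pi_-M=(2^{-\delta}-h_-)\Pi_-$. On the line $\re z=-\frac12$,
\begin{equation}\label{hreal}
h_-=\big(\tfrac94+(\operatorname{Im}\zeta)^2\big)^{-\delta}\in(0,2^{-\delta}).
\end{equation}
Since $\VV\psi=\Pi_-\VV\psi$, Lemma \ref{mult} gives $\re(\VV\psi,M\psi)=0$.

We compute $\re(\ell_\nu\psi,M\psi)$ on the line $z=i\xi$. With $\eta=\xi-\nu$ we have $h_-=\overline{h_+}=(2+\eta^2-i\eta)^{-\delta}$. Hence
\[
g=\frac{\operatorname{Im}h_-}{\eta}=\frac{|h_-|}{\eta}\sin\Big(\delta\arctan\frac\eta{2+\eta^2}\Big)\approx\langle\xi\rangle^{-2-2\delta},
\]
\[
M=(2^{-\delta}-\re h_-)+g\big(i\eta\,\al\cdot\omega-2k_0^2\K^{-1}\Pi_-\big).
\]
The first term is real and scalar, so it does not contribute. Write $a=\hat\psi(\tau,i\xi,\cdot)$, and let $(\cdot,\cdot)_\omega$ and $|\cdot|$ refer to $L^2(\mathbb S^{n-1})$. Then
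\begin{align*}
\re(\ell_\nu a,i\eta\,\al\cdot\omega\,a)_\omega&=\xi\eta|a|^2-\nu\eta(|a_+|^2-|a_-|^2)=\eta^2|a_+|^2+(\xi^2-\nu^2)|a_-|^2,\\
\re(\ell_\nu a,-2k_0^2\K^{-1}a_-)_\omega&=2k_0^2\re(\K a_--i\eta a_+,\K^{-1}a_-)_\omega\\
&\ge2k_0^2|a_-|^2-2k_0|\eta||a_+||a_-| .
\end{align*}
The sum is at least
\[
\big(|\eta||a_+|-k_0|a_-|\big)^2+(\xi^2+k_0^2-\nu^2)|a_-|^2\ge c(n,\nu)\big(\eta^2|a_+|^2+\langle\xi\rangle^2|a_-|^2\big).
\]
Multiply by $g$ and integrate in $\xi$ and $\tau$.
\end{proof}

For $u\in\CC$ and $\eps\ne0$, put $a=\|(\LL_\nu+\eps)u\|_{Y_\eps}$ and $b=\|u\|_{X_\eps}$. Skew-symmetry of $\LL_\nu$ gives $|\eps|\|u\|_2^2\lesssim ab$. Writing $\LL_\nu u=(\LL_\nu+\eps)u-\eps u$ in \eqref{pos} and using Lemma \ref{mult}, we get
\begin{equation}\label{ab}
|\eps|\|u\|_2^2+\iint|\LL_\nu u||u|\,dx\,dt+\|Z_\nu\psi\|_\HH^2\lesssim ab .
\end{equation}

\subsection{Comparison with the free equation}
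The first lemma is a time-dependent version of the reduction to one dimension in \cite{AH}.

\begin{lemma}\label{free}
For $u\in\CC$ and $\eps\neq0$ we have $\|u\|_{X_\eps}+\|Z_0\psi\|_\HH\lesssim\|(\LL_0+\eps)u\|_{Y_\eps}$.
\end{lemma}

\begin{proof}
By \eqref{ab} with $\nu=0$, it suffices to bound $\|u\|_{X_\eps}$. After translating $x$ by $q(t)$, we have $d=|x|$ and
\[
\partial_tu+(\al-\dot q(t))\cdot\nabla u+\eps u=F_1+F_2 .
\]
In this proof $\xi=(\xi_1,\xi')$ is dual to $x$. For a large constant $K$, write the identity as a finite sum of multipliers $P(\xi)=\chi(\varpi)\frac12(1+\al\cdot\varpi)$. Here $\varpi=\pm\xi/|\xi|$, and $\chi$ is smooth and supported, after a rotation, in the cap $\{\varpi_1\ge K|\varpi'|\}$.

Each $P$ commutes with the equation. It is bounded on $L^2(|x|^adx)$ for $|a|<n$ \cite{Ste}, and the cases $a=\frac12,\frac32$ show that it is bounded on $Y$. Also $L^\infty_{x_1}L^2_{t,x'}\subset X$ and $Y\subset L^1_{x_1}L^2_{t,x'}$. Let $w,G_1,G_2$ be the Fourier transforms in $x'$ of $Pu,PF_1,PF_2$. By the theorems of Plancherel and Minkowski, it is enough to prove for a.e. $\xi'$ that
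\begin{equation}\label{1d}
A+|\eps|^{1/2}\|w\|_{L^2}\lesssim\|G_1\|_{L^1_{x_1}L^2_t}+|\eps|^{-1/2}\|G_2\|_{L^2},\qquad A:=\|w\|_{L^\infty_{x_1}L^2_t}.
\end{equation}
Note that $w\in H^1(\R^2)$, so $A<\infty$.

Since $(\al\cdot\varpi)P=P$, we have $(1-\alpha_1)P=mP$, where
\[
m=\chi_0(\eta)\,\al\cdot(\varpi-e_1),\qquad \eta=\pm\xi_1/(K|\xi'|),
\]
and $\chi_0$ is smooth, equal to $0$ for $\eta\le\frac12$ and to $1$ for $\eta\geq1$. We have $|m|+|\partial_\eta m|\lesssim(K\eta)^{-1}$ on the support of $m$, so $\|m\|_{H^1_\eta}\lesssim1/K$. Thus $m$ acts as convolution in $x_1$ with a kernel of $L^1$ norm $O(1/K)$, and $\|(1-\alpha_1)w\|_{L^\infty_{x_1}L^2_t}\le CA/K$.

Let $I=\iint|G_1+G_2||w|\,dx_1dt$. We integrate the identity
\[
\partial_t|w|^2+\partial_1\big((\alpha_1-\dot q_1)w\cdot\bar w\big)+2\eps|w|^2=2\re\,(G_1+G_2)\cdot\bar w
\]
first over $\R^2$, and then over the half-planes $\{x_1<\mathrm{const}\}$. This gives $|\eps|\|w\|_{L^2}^2\le I$ and $(1-v_*-C/K)A^2\le4I$. For $K$ large, \eqref{1d} follows.
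\end{proof}

\begin{lemma}\label{trans}
There are $T,T^\sharp,B\in\MM$ and a bounded operator $B'$ on $\HH$ such that
\begin{gather}
Z^0_\nu=(z+2)^{-i\nu}T+BZ_\nu,\label{ell}\\
\langle Tu,\LL_0\varphi\rangle=-\langle\LL_\nu u,T^\sharp\varphi\rangle-(B'Z_\nu\psi,Z_0\phi)\qquad(u,\varphi\in\CC).\label{intertwine}
\end{gather}
\end{lemma}

\begin{proof}
Let $p(z)=z(z+1-i\nu)(z+3)^{i\nu-2}$ and
\[
T=p(z-1)\Pi_++p(z)\Pi_-,\qquad T'=p(z)\Pi_++p(z-1)\Pi_- .
\]
Then \eqref{ell} holds because
\[
(z+2)^{-i\nu}p(z-1)=\frac{z-i\nu}{z+2}\Big(1-\frac3{z+2}\Big),\qquad (z+2)^{-i\nu}p(z)=1+O(\langle z\rangle^{-1}).
\]
Since $e^sp(z)e^{-s}=p(z-1)$, formula \eqref{ibp} gives $(T\psi,\VV\phi)=-(T'\VV\psi,\phi)$. Let $T^\sharp$ be the adjoint of $T'$ in $\HH$. By Proposition \ref{form},
\[
\langle Tu,\LL_0\varphi\rangle=-\langle\LL_\nu u,T^\sharp\varphi\rangle-\big((\ell_0T-T'\ell_\nu)\psi,\phi\big).
\]
As $\K T=T'\K$, the angular derivatives cancel. We find $\ell_0T-T'\ell_\nu=e_+\Pi_++e_-\Pi_-$, where
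\begin{align*}
e_+&=zp(z-1)-(z-i\nu)p(z)\\
&=z(z-i\nu)\big[(z-1)(z+2)^{i\nu-2}-(z+1-i\nu)(z+3)^{i\nu-2}\big],\\
e_-&=e_+-i\nu\big(p(z)-p(z-1)\big).
\end{align*}
Both products in the bracket equal $z^{i\nu-1}\big(1+(2i\nu-5)/z+O(|z|^{-2})\big)$ at infinity. Hence, on the imaginary axis,
\[
|e_+|\lesssim|z|\,|z-i\nu|\,\langle z\rangle^{-3},\qquad|e_-|\lesssim\langle z\rangle^{-1}.
\]
These bounds say precisely that $\ell_0T-T'\ell_\nu=Z_0^*B'Z_\nu$ with $B'$ bounded.
\end{proof}

\begin{proposition}\label{apriori}
For $u\in\CC$ and $\eps\ne0$ we have $\|u\|_{X_\eps}\lesssim\|(\LL_\nu+\eps)u\|_{Y_\eps}$.
\end{proposition}

\begin{proof}
Let $a,b$ be as in \eqref{ab}, and put $a'=a+\sqrt{ab}$. Then $\|\LL_\nu u\|_{Y_\eps}\lesssim a'$. By \eqref{intertwine}, \eqref{ab} and Lemma \ref{free},
\[
|\langle Tu,(\LL_0+\eps)\varphi\rangle|\lesssim a'\big(\|\varphi\|_{X_\eps}+\|Z_0\phi\|_\HH\big)\lesssim a'\|(\LL_0+\eps)\varphi\|_{Y_\eps},\qquad\varphi\in\CC .
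\]
The trajectory is a bi-Lipschitz image of a line of codimension $n\ge2$, so $\CC$ is dense in $H^1(\R^{1+n})$. The latter space is a core for the skew-adjoint operator $\LL_0$. Hence $(\LL_0+\eps)\CC$ is dense in $L^2$, and by duality $\|Tu\|_X\lesssim a'$.

By \eqref{ell} and \eqref{ab}, $\|\Pi_-u\|_X\lesssim a'$. Now \eqref{charge} with $\chi=\min(\rho/R,1)$, together with \eqref{tau} and \eqref{ab}, gives $\|u\|_X^2\lesssim\|\Pi_-u\|_X^2+ab$. Altogether $b\lesssim a+\sqrt{ab}$, that is, $b\lesssim a$.
\end{proof}

\subsection{Behaviour at the nucleus}
Suppose that $u$ and $\LL_\nu u$ are in $L^2$ and that $u$ vanishes on a tube $\{d<R\}$. Since $W$ is bounded on $\{d\geq R/2\}$, truncation and mollification in $(t,x)$ give $u_j\in\CC$, supported in that set, with $u_j\to u$ and $\LL_\nu u_j\to\LL_\nu u$ in $L^2$. So \eqref{charge}, \eqref{pos} and \eqref{intertwine} hold for such $u$.

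In the rest of the paper, $\beta$ is a smooth nondecreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{lemma}\label{removable}
If $u\in X\cap L^2$ and $\LL_\nu u\in L^2(\OO)$, then $Z_\nu^0u\in X_0$.
\end{lemma}

\begin{proof}
Let $u_R=\beta(\rho/R)u$, with profile $\psi_R$. Then $\LL_\nu u_R=\beta(\rho/R)\LL_\nu u+F_R$, where $F_R$ is supported in $\{d\approx R\}$ and $\|F_R\|_Y\lesssim\|u\|_X$. By \eqref{pos}, $Z_\nu\psi_R$ is bounded in $\HH$. As $u_R\to u$ in $L^2$ when $R\to0$, we get $Z_\nu\psi\in\HH$ and $Z_\nu\psi_R\rightharpoonup Z_\nu\psi$. For $\varphi\in\CC$ we have $T^\sharp\varphi\in X_0$, so $\langle F_R,T^\sharp\varphi\rangle\to0$. Hence \eqref{intertwine} holds for $u$ itself.

By \eqref{ell}, it remains to show that $Tu\in X_0$. In other words, we need $\langle Tu,G_j\rangle\to0$ as $j\to-\infty$ whenever $G_j$ is supported in $A_j$ and $\|G_j\|_Y=1$. Note that $G_j\to0$ as distributions on $\R^{1+n}$, since $n\ge2$.

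Choose $\varphi_j\in\CC$ with $\|(\LL_0+1)\varphi_j-G_j\|_2\to0$. By Lemma \ref{free}, $\varphi_j$ is bounded in $L^2$ and $Z_0\phi_j$ is bounded in $\HH$. Any weak limit of $\varphi_j$ lies in the kernel of $\LL_0+1$ in $L^2$, which is trivial. So $\varphi_j\rightharpoonup0$ in $L^2$ and $Z_0\phi_j\rightharpoonup0$ in $\HH$. By \eqref{intertwine}, $\langle Tu,(\LL_0+1)\varphi_j\rangle\to0$.
\end{proof}

\begin{lemma}\label{monotone}
Let $\LL_\nu u=0$ in $\OO$. Assume that $1_I(\tau)u\in X$ and $Q\in L^\infty(I)$ for every bounded interval $I$. Then, with $c$ as in Proposition \ref{positive},
\[
2c\|Z_\nu^\delta\psi\|^2_\HH\le\lim_{\tau_0\to-\infty}\|Q\|_{L^\infty(-\infty,\tau_0)} .
\]
\end{lemma}

\begin{proof}
Take a real $\chi=\chi(\tau)\in C_c^\infty(\R)$ and put $\beta_L=1-\beta(|\log\rho|/L)$. Let $\dot\beta_L$ be its derivative with respect to $\log\rho$. By \eqref{tau} and \eqref{meas},
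\begin{gather*}
J'\LL_\nu(\chi\beta_Lu)=2e^s\chi'\beta_L\psi_-+\chi\dot\beta_L\Sigma\psi,\\
\Sigma=\frac r\rho(S^2-2\lambda\Pi_-),\qquad\Pi_+\Sigma\Pi_+=\Pi_+ .
\end{gather*}
We insert this in \eqref{pos} and let $L\to\infty$. By \eqref{hreal}, the contribution of the first term tends to $\int\chi\chi'\tilde Q\,d\tau$, where
\[
0\le\tilde Q(\tau):=\iint2e^s\psi_-\cdot\overline{(2^{-\delta}-h_-)\psi_-}\,ds\,d\omega\le Q(\tau).
\]
We claim that the contribution of the second term has nonpositive upper limit.

The operators $h_\pm$ are convolutions in $s$. Their kernels are $2^{-\delta}e^{i\nu s}$ times the density of a difference of two independent Gamma variables. These kernels are integrable against $e^{|s|/2}$, and so is that of $g$, because $g=O(\langle z\rangle^{-1-2\delta})$ in the strip. Since $\log\rho=s+O(1)$, it follows that $[M,\beta_L]$ has norm $O(1/L)$ on $X$. Also $\dot\beta_L=O(1/L)$ is supported in $O(L)$ unit intervals of $s$. The second contribution is therefore
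\begin{equation}\label{second}
\re\big(\beta_L\dot\beta_L\Sigma\chi\psi,M\chi\psi\big)+O(1/L).
\end{equation}

\emph{The region $\rho<1$.} Lemma \ref{removable} applies to $(1-\beta(\rho))\chi u$, and $\beta(\rho)\chi u\in X_0$. Hence $Z^0_\nu\chi u\in X_0$. As $2^{-\delta}-h_+$ vanishes at $z=i\nu$, we have $M\in\MM Z_\nu^0$. So $M\chi u\in X_0$, and this part of \eqref{second} tends to $0$.

\emph{The region $\rho>1$.} Since $e^{s/2}\chi\psi_-\in\HH$, all terms containing $\psi_-$ tend to $0$. What remains is
\[
-\re\big(b\chi\psi_+,(2^{-\delta}-h_+)\chi\psi_+\big),\qquad b=-\beta_L\dot\beta_L1_{\rho>1}\ge0 .
\]
The kernel of $h_+$ has $L^1$ norm $2^{-\delta}$, and $|\partial_sb|\lesssim L^{-2}$. So the inequality $2|\psi_+(s)||\psi_+(s')|\le|\psi_+(s)|^2+|\psi_+(s')|^2$ gives
\[
|(b\chi\psi_+,h_+\chi\psi_+)|\le2^{-\delta}(b\chi\psi_+,\chi\psi_+)+O(1/L).
\]
This proves the claim.

By weak lower semicontinuity, $c\|\chi Z_\nu^\delta\psi\|_\HH^2\le\int\chi\chi'\tilde Q\,d\tau$. Let $\chi$ increase from $0$ to $1$ before $\tau_0$, equal $1$ on $[\tau_0,\tau_1]$, and then decrease to $0$. The right side is then at most $\frac12\|Q\|_{L^\infty(-\infty,\tau_0)}$. Finally let $\tau_1\to\infty$ and $\tau_0\to-\infty$.
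\end{proof}

Let $\WW$ be the space of $u\in X\cap L^2$ such that $\LL_\nu u$, computed in $\OO$, belongs to $Y+L^2$.

\begin{proposition}\label{solve}
For $\eps\ne0$, the map $\LL_\nu+\eps:\WW\to Y+L^2$ is bijective, and
\begin{equation}\label{resolvent}
\|u\|_{X_\eps}\lesssim\|(\LL_\nu+\eps)u\|_{Y_\eps},\qquad u\in\WW.
\end{equation}
Every $u\in\WW$ belongs to $C_0(\R;L^2)$ and satisfies \eqref{charge}.
\end{proposition}

\begin{proof}
We first prove injectivity. Let $u\in X\cap L^2$ and $\LL_\nu u=-\eps u$ in $\OO$.

Suppose $\eps<0$. By \eqref{charge} with $\chi=\beta(\rho/R)$ and by \eqref{tau},
\[
2|\eps|\langle\chi u,u\rangle=-\langle(\LL_0\chi)u,u\rangle\le \frac CR\iint_{\rho<2R}|\Pi_-u|^2\,dx\,dt .
\]
The right side tends to $0$ with $R$ by Lemma \ref{removable}. So $u=0$.

Suppose $\eps>0$. Then $\tilde u=e^{\eps t}u$ solves $\LL_\nu\tilde u=0$. Let $Q$ denote its charge on the cones. Let $\chi_1(\tau)$ and $\chi_2(t)$ be Lipschitz and nonincreasing, with values in $[0,1]$, vanishing for $\tau>\tau_0$ and for large $t$ respectively. Apply \eqref{charge} to $u$ with $\chi=e^{2\eps t}\chi_1\chi_2\beta(\rho/R)$, and let $R\to0$. The terms with a factor $\eps$ cancel, and we obtain
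\[
\big\langle|\chi_1'|\chi_2(\LL_0\tau)\tilde u,\tilde u\big\rangle+\big\langle\chi_1|\chi_2'|\tilde u,\tilde u\big\rangle\lesssim e^{2\eps\theta(\tau_0)}\|u\|_X^2 .
\]
Both terms are nonnegative. The first shows that $Q\lesssim e^{2\eps\theta(\tau_0)}\|u\|_X^2$ a.e. on $(-\infty,\tau_0)$. The second shows that $1_I(\tau)\tilde u\in L^\infty_tL^2_x$ for bounded $I$. On $\{\tau\in I,\ \rho<R\}$ the time $t$ ranges over an interval of length $O(1+R)$, so this and $u\in X$ give $1_I(\tau)\tilde u\in X$. Lemma \ref{monotone} now yields $\Pi_-\tilde u=0$. As noted after \eqref{constraint}, this forces $u=0$.

The dual of $Y+L^2$ is $X\cap L^2$. So the injectivity of $\LL_\nu-\eps$ implies that $(\LL_\nu+\eps)\CC$ is dense in $Y+L^2$. Given $F\in Y+L^2$, choose $u_j\in\CC$ with $(\LL_\nu+\eps)u_j\to F$. By Proposition \ref{apriori}, $u_j$ converges in $X\cap L^2$ to a solution $u\in\WW$ of $(\LL_\nu+\eps)u=F$, which is the only one. Both \eqref{resolvent} and \eqref{charge} pass to the limit. Finally, test functions satisfy $\sup_t\|\varphi(t)\|^2_{L^2}\le2\iint|\LL_\nu\varphi||\varphi|$. So $u_j$ also converges in $C_0(\R;L^2)$.
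\end{proof}

\subsection{Conclusion}
Let $u$ be a solution of \eqref{eq}. By \eqref{bc}, $\chi(t)u\in\WW$ for every $\chi\in C_c^\infty(\R)$. Thus \eqref{charge} holds for $u$ with any weight of bounded support in time. This gives $\|u(t)\|_{L^2}=\|f\|_{L^2}$, hence uniqueness, as well as finite speed of propagation.

\emph{Proof of (ii).} Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and $\eps>0$. Then
\[
(\LL_\nu+\eps)\big(\chi(\eps t)u\big)=\eps(\chi'+\chi)(\eps t)u .
\]
The right side has $L^2$ norm $O(\eps^{1/2}\|f\|_{L^2})$. By \eqref{resolvent}, $\|\chi(\eps t)u\|_X\lesssim\|f\|_{L^2}$. Let $\eps\to0$.

\emph{Proof of (i).} Use \eqref{charge} with the weight $\chi_1(\tau)\chi_2(t)$. Here $\chi_1$ increases from $0$ to $1$, while $\chi_2$ has compact support, increases from $0$ to $1$ and then decreases. We get
\[
\langle\chi_1'\chi_2(\LL_0\tau)u,u\rangle=-\langle\chi_1\chi_2'u,u\rangle\le\|f\|_{L^2}^2.
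\]
Letting $\chi_2\to1$ gives $\int\chi_1'Q\,d\tau\le\|f\|_{L^2}^2$ for all such $\chi_1$. Therefore
\begin{equation}\label{Qbound}
Q(\tau)\le\|f\|_{L^2}^2\qquad\text{for a.e. }\tau .
\end{equation}
By Lemma \ref{monotone},
\begin{equation}\label{Zbound}
2c(n,\nu,\delta)\|Z_\nu^\delta\psi\|_\HH^2\le\|f\|_{L^2}^2,\qquad0<\delta\le1 .
\end{equation}
Together with \eqref{EZ}, this is \eqref{smooth}.

\emph{Existence.} Suppose first that $f$ vanishes for $|x-q(0)|<4t_0$. Let $u_0$ solve \eqref{eq} with $W$ replaced by the bounded potential $W1_{d>t_0}$. By finite speed of propagation, $u_0$ vanishes on $\{|t|<t_0,\ d<2t_0\}$. So $\LL_\nu u_0=0$ for $|t|<t_0$.

Choose $\chi\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$. Let $w_\pm\in\WW$ solve
\[
(\LL_\nu\pm1)w_\pm=-e^{\mp t}1_{\pm t>0}\,\chi'(t)u_0 .
\]
For $\pm t\le0$, identity \eqref{charge} gives $\|w_\pm(t)\|_{L^2}=e^{|t|}\|w_\pm(0)\|_{L^2}$. Hence $w_\pm$ vanishes there. It follows that $u=\chi u_0+e^tw_++e^{-t}w_-$ is a solution with datum $f$.

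General data are reached by density, using (ii) and conservation of charge. The same construction works from any initial time, so the isometries $f\mapsto u(t)$ are onto. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{counter}}\label{proof2}

Assume \eqref{weak}, and put $\sigma=\alpha-\frac12$. We construct a source which radiates a definite amount of charge, although by \eqref{weak} it has a negligible pairing with every solution.

Let $\kappa=1-v\cdot\hat y$ and $\pi_\pm=\frac12(1\pm\al\cdot\hat y)$. Fix a nonzero $\chi\in C_c^\infty(0,1)$. Let $L\to\infty$ and $t_L=e^{4L}$. For a smooth spinor $\Theta(\theta,\hat y)$ having in $\theta$ the period of $q$, set
\[
G[\Theta]=\chi(\theta/t_L)\,L^{-1}\beta'(L^{-1}\log\rho)\,\rho^{i\nu-k_0-1}\,\Theta(\theta,\hat y).
\]
Call a family $G=G_L$ \emph{negligible} if $|\langle G,u\rangle|\le o(t_L^{1/2})\|f\|_{L^2}$ uniformly over all solutions. By \eqref{end}, this holds if $\|G\|_Y=o(t_L^{1/2})$.

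\begin{lemma}\label{negl}
$G[\Theta]$ is negligible in each of the following cases:

\emph{(a)} $\Theta=\pi_-\Theta$;

\emph{(b)} $\Theta$ does not depend on $\theta$;

\emph{(c)} $\Theta=\kappa^{-1}(1-\al\cdot v)\Theta_0$, where $\Theta_0$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
(a) By \eqref{cov}, $J'G[\Theta]$ takes values in the range of $\Pi_-$. This function and its $s$ derivative are $O(1/L)$, and are supported in a set of measure $O(Lt_L)$. So \eqref{Zbound} gives $|\langle G[\Theta],u\rangle|\lesssim(t_L/L)^{1/2}\|f\|_{L^2}$.

(b) On the support of $G[\Theta]$ we have $e^L\le\rho\le e^{2L}$, and $q$ is bounded. So replacing $(\theta,y)$ by $(t,x-q(t))$, or by $(t,x)$, changes $G[\Theta]$ by $O(e^{-L}t_L^{1/2})$ in $Y$. After the first replacement, $G[\Theta]$ becomes $L^{-1}\chi(t/t_L)\sum_j\vartheta_j(x-q(t))$, with $O(L)$ terms. Here the functions $2^{j(k_0+1)}\vartheta_j(2^j\,\cdot)$ lie in a fixed bounded set $\mathcal B$ of smooth functions supported in $\{\frac12\le|x|\le2\}$.

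Let $H$ be $\D_\nu$ or $\D$, according to the choice of $H_t$. Fix a small $\sigma'>0$ and let $\vartheta\in\mathcal B$. The static estimate \eqref{static}, in dual form, gives
\[
\|m(H)\vartheta\|_{L^2}\lesssim\big\||E|^{\sigma'}m(E)\big\|_{L^2(dE)}.
\]
For $R\ge4$ and a small $\eta>0$, split $|E|^\sigma$ smoothly at $|E|\approx R^{\eta-1}$. The low part contributes $O(R^{-(1-\eta)(\alpha+\sigma')})$ to the $L^2$ norm of $|H|^\sigma\vartheta$. The Fourier transform of the high part is $O(R^{-\infty})$ in $L^1(|t|>R/2)$. By finite speed of propagation, the high part contributes $O(R^{-\infty})$ on $\{|x|>R\}$. Thus, uniformly on $\mathcal B$,
\[
\||H|^\sigma\vartheta\|_{L^2}\lesssim1,\qquad\||H|^\sigma\vartheta\|_{L^2(|x|>R)}\lesssim R^{-\alpha-\sigma'/2}.
\]
By scaling, $\||x|^\alpha|H|^\sigma\vartheta_j\|_{L^2(|x|\approx2^l)}\lesssim2^{-\sigma'|j-l|/2}$. Hence $\||x|^\alpha|H|^\sigma\sum_j\vartheta_j\|_{L^2}\lesssim L^{1/2}$. So \eqref{weak} bounds the pairing with $u$ by $C(t_L/L)^{1/2}\|f\|_{L^2}$.

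(c) Let $\varphi=\chi(t/t_L)L^{-1}\beta'(L^{-1}\log|x|)|x|^{i\nu-k_0}\Theta_0(x/|x|)$. For large $L$ it belongs to $\CC$, so $\langle\LL_\nu\varphi,u\rangle=0$. By \eqref{polar}, \eqref{LW} and the first observation in (b),
\[
\LL_\nu\varphi=G\big[(\al\cdot\hat y)(i\nu-\K)\Theta_0\big]-i\nu G[\Theta]
\]
up to an error $O(t_L^{1/2}/L)$ in $Y$. In this section $\K$ acts in the variable $\hat y$. Since $\nu\ne0$, the claim follows from (b).
\end{proof}

In the coordinates $(\theta,y)$, the chain rule gives
\[
\kappa\LL_\nu=2\pi_-(\partial_\theta-v\cdot\nabla_y)+\kappa\,\al\cdot\nabla_y-i\nu\rho^{-1}(1-\al\cdot v).
\]
If $F=\pi_+F$ is a function of $(\theta,\hat y)$, it follows that
\[
\kappa\LL_\nu(\rho^{i\nu-k_0}F)=\rho^{i\nu-k_0-1}\mathcal A_vF,
\]
where $\mathcal A_v$ is a differential operator on the sphere which is affine in $v$. By \eqref{polar}, $\pi_+\mathcal A_vF=i\nu\kappa F-i\nu\kappa F=0$ and $\mathcal A_0F=\K F$.

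Denote the mean over a period in $\theta$ by $[\,\cdot\,]$. Then $[v]=0$ and $[\kappa]=1$. For a constant spinor $e$, and with $v_\perp=v-(v\cdot\hat y)\hat y$, put
\begin{gather*}
F_1=\pi_+\kappa^{-1}(1-\al\cdot v)\pi_-e=-\kappa^{-1}(\al\cdot v_\perp)\pi_-e,\\
F=F_1-\K^{-1}[\mathcal A_vF_1].
\end{gather*}
Since $q$ is not constant, we can choose $e$ so that $F_1\not\equiv0$. As $[\kappa F_1]=0$ and $[\kappa]=1$, the function $F_1$ does depend on $\theta$. Hence $F\not\equiv0$. By Lemma \ref{negl}, $G[F]$ is negligible.

Moreover $F=\pi_+F$ and $[\mathcal A_vF]=0$. So there is a smooth periodic $F_2=\pi_-F_2$ with $2\partial_\theta F_2=-\mathcal A_vF$. Define
\[
u'=\chi(\theta/t_L)\,\beta(L^{-1}\log\rho)\,\rho^{i\nu-k_0}\big(F+\rho^{-1}F_2\big).
\]
Using $(\LL_0\theta)F=0$ and $(\LL_0\rho)F=F$, we find
\[
\LL_\nu u'=G[F]+O\big((\rho^{-1}+t_L^{-1})\rho^{-k_0-1}\big)1_{\{0<\theta<t_L,\ \rho>e^L\}} .
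\]
On $\{t<3t_L\}$ the error has $Y$ norm $o(t_L^{1/2})$, and this set contains the support of $G[F]$. On the slice $t=3t_L$ we have $dx=\kappa\rho^{n-1}d\theta\,d\hat y$. Hence $\|u'(3t_L)\|_{L^2}^2\approx t_L$.

Let $u$ be the solution of the equation with $u(3t_L)=u'(3t_L)$, and let $f=u(0)$. The restriction of $u'$ to $\{t\le3t_L\}$ is smooth, with compact support in $\OO$. Integrating by parts,
\[
\|f\|_{L^2}^2=\|u'(3t_L)\|^2_{L^2}=\big\langle1_{t<3t_L}\LL_\nu u',u\big\rangle=o(t_L^{1/2})\|f\|_{L^2}.
\]
This contradicts $\|f\|^2_{L^2}\approx t_L$, and Theorem \ref{counter} is proved.\qed

\section{Appendix: special functions}

For fixed $\sigma,c>0$, Stirling's formula \cite[5.11.12]{DLMF} gives
\begin{equation}\label{stirling}
|\Gamma(z+\sigma)/\Gamma(z)|\approx|z|^\sigma\qquad\text{uniformly for }\re z\ge c .
\end{equation}
For $\gamma>0$ let
\begin{equation}\label{w}
w(x)=x^\gamma\,{}_1F_1(\gamma+1-i\nu;2\gamma+1;-x)=x^\gamma\sum_{j\ge0}\frac{(\gamma+1-i\nu)_j}{(2\gamma+1)_j}\frac{(-x)^j}{j!}.
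\end{equation}
By the asymptotic expansion of ${}_1F_1$ \cite[13.7.2]{DLMF}, $|w(x)|\lesssim\min(|x|^\gamma,1)$ for $\re x\ge0$. With $\Phi$ as in Definition \ref{defE},
\begin{equation}\label{mellin}
\int_0^\infty r^{-z}w(ar)\frac{dr}r=\frac{\Gamma(2\gamma+1)}{\Gamma(\gamma+1-i\nu)}\,a^z\,\Phi(z),\qquad0<\re z<\gamma .
\end{equation}
For $a>0$ this is \cite[13.10.10]{DLMF}. It extends to all $a\neq0$ with $\re a\ge0$ by analytic continuation and dominated convergence.

\end{document}
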